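\documentclass[12pt]{scrartcl}

\usepackage{mathtools}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\SL}{\mathrm{SL}}
\newcommand*{\Eig}{\mathcal{F}}
\newcommand*{\Mt}{\widetilde{M}}
\newcommand*{\St}{\widetilde{S}}
\newcommand*{\Et}{\widetilde{E}}
\newcommand*{\Splus}{S^+_{k+1/2}}
\DeclareMathOperator{\fil}{fil}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\dist}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{rmk*}{Remark}

\title{Simultaneous Non-vanishing of Quadratic Twists in Large Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

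\begin{document}
\maketitle

\section*{Abstract}
We show that for every sufficiently large $k$ there is a single Hecke eigenform of weight $2k$ for $\SL_2(\Z)$ all of whose quadratic twists of root number $+1$ and conductor at most $\sqrt{k}/(\log k)^2$ have non-zero central $L$-value. This settles the problem of simultaneous non-vanishing in the weight aspect for any finite number of quadratic twists. The proof combines a congruence with class numbers and a multiplicity one statement modulo a prime close to $\sqrt{2k}$. Related congruences show that the Poincaré series in Kohnen's plus space of weight $k+\frac12$ are non-zero for all admissible indices up to $\exp(2\sqrt{k}/5)$, and that they satisfy no short linear relations in a range of similar type.\\
{2020 \textit{Mathematics Subject Classification:} 11F67, 11F37, 11F33, 11F30.}\\
{\textit{Key words and phrases:} central $L$-value, quadratic twist, half-integral weight, Poincaré series, Eisenstein congruence}

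\section{Introduction and statement of results}

In \cite{Wa81} and \cite{KZ81}, Waldspurger and Kohnen--Zagier express the central values of the quadratic twists of a Hecke eigenform through the Fourier coefficients of one modular form of half-integral weight. We use congruences for these coefficients to find, in every large weight, an eigenform for which many of the central values are non-zero at once.

Let $S_{2k}$ be the space of cusp forms of weight $2k$ for $\SL_2(\Z)$, and let $\Eig_{2k}$ be its basis of normalized eigenforms $f=\sum a_f(n)q^n$. For a fundamental discriminant $D$, where $D=1$ is allowed, let $\chi_D$ be the attached quadratic character. The function
\[
L(f,D,s)=\sum_{n\geq 1}\chi_D(n)a_f(n)n^{-s}
\]
is entire and has a functional equation under $s\mapsto 2k-s$ with sign $(-1)^k\chi_D(-1)$. So the central value $L(f,D,k)$ can be non-zero only if $(-1)^kD>0$.

Given such discriminants $D_1,\dotsc,D_r$, the problem of simultaneous non-vanishing asks whether, for large $k$, some $f\in\Eig_{2k}$ satisfies
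\[
L(f,D_1,k)\dotsm L(f,D_r,k)\neq 0.
\]
The usual approach is through moments. For one $L$-value it gives a positive proportion of forms, see Iwaniec and Sarnak \cite{IS00} and, for an individual weight, Luo \cite{Luo15} and Balkanova and Frolenkov \cite{BF21}. In weight two and prime level, Michel and VanderKam \cite{MV02} treat three twists, under conditions on the characters. For $r$ twists this approach calls for a moment of order $r$, which can be evaluated only for very small $r$. To our knowledge, the problem has been open for general $r$. Our main result answers it, with a number of twists that grows like a power of $k$.

\begin{theorem}\label{thm:main_intro}
For every sufficiently large integer $k$ there is an $f\in\Eig_{2k}$ such that
\[
L(f,D,k)\neq 0\quad\text{for all fundamental discriminants $D$ with}\quad 0<(-1)^kD\leq\frac{\sqrt{k}}{(\log k)^2}.
\]
If $2k=3\ell+3$ for a prime $\ell\geq7$, the same holds with the upper bound $\ell/(\log\ell)^2$.
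\end{theorem}

In particular, let $K$ be a totally real multiquadratic field of any degree. Then for every large even $k$, the base change to $K$ of some $f\in\Eig_{2k}$ has non-zero central value.

Congruences between twisted central values and class numbers go back to Mazur \cite{Ma79}. He works in weight two and prime level, where they yield simultaneous non-vanishing for suitable levels and characters; see also Vatsal \cite{Va99}. In level one, Kohnen \cite{Ko99} uses a congruence modulo $3$ with the class numbers $h(-3D)$ to obtain non-vanishing for a positive proportion of $D$. These are the closest predecessors of our argument. We work modulo a prime $\ell$ that grows with $k$. The class numbers $h(-\ell\abs{D})$ are then prime to $\ell$ because they are smaller than $\ell$. We show that $\ell$ can be chosen, for every large $k$, so that exactly one eigenform takes part in the congruence.

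For a single twist, the discriminant may be far larger. This is related to Poincaré's question of which Poincaré series vanish identically. In integral weight $k$, Rankin \cite{Ra80} proved non-vanishing for indices up to $k^{2-\varepsilon}$. Das \cite{Da10} adapted his method to Jacobi forms, which in index one correspond to Kohnen's plus space, and also obtained a range polynomial in $k$. Call an integer $n$ \emph{admissible} for $k$ if $(-1)^kn\equiv0,1\pmod4$. For admissible $n>0$, let $P_{k,n}$ be the Poincaré series of index $n$ in the plus space of weight $k+\frac12$.

\begin{theorem}\label{thm:large_intro}
Let $k$ be sufficiently large.
\begin{enumerate}
\item We have $P_{k,n}\neq0$ for every admissible $n$ with $0<n\leq\exp(2\sqrt{k}/5)$.
\item For every fundamental discriminant $D$ with $(-1)^kD>0$,
\[
\#\{f\in\Eig_{2k}\,;\ L(f,D,k)\neq0\}\geq\frac{\sqrt{k}}{72\log(k\abs{D})}-1.
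\]
\end{enumerate}
\end{theorem}

More generally, one may ask for the linear relations among Poincaré series. They correspond to principal parts of weakly holomorphic modular forms, see \cite{Bo99} and \cite{Rh12}. We show that a relation must have many terms or a very large index.

\begin{theorem}\label{thm:indep_intro}
There is an absolute constant $c>0$ with the following property. If $k$ is sufficiently large and $n_1,\dotsc,n_r\leq N$ are distinct positive admissible integers with
\[
r\log(kN)\leq c\,k^{1/4},
\]
then $P_{k,n_1},\dotsc,P_{k,n_r}$ are linearly independent.
\end{theorem}

Theorem \ref{thm:main_intro} produces one form in each weight, and we do not obtain a positive proportion. Whether $P_{k,n}\neq0$ for all admissible $n$ remains open.

The sections are arranged as follows. Section \ref{sec:half} collects what we need about the plus space and Cohen's Eisenstein series. Section \ref{sec:modl} contains the multiplicity one statement. In section \ref{sec:cong} we construct cusp forms congruent to derivatives of Eisenstein series, and in section \ref{sec:prime} we choose the prime by a sieve argument. Section \ref{sec:main} proves a more precise form of theorem \ref{thm:main_intro}. Theorems \ref{thm:large_intro} and \ref{thm:indep_intro} are proved in sections \ref{sec:large} and \ref{sec:indep}.

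Throughout, $\ell\geq5$ and $p$ are primes, $q=e^{2\pi iz}$ and $\partial=q\,d/dq$. The Eisenstein series $E_w$ of level one is normalized to have constant term $1$. Implied constants are absolute.

\section{Modular forms of half-integral weight}\label{sec:half}

\paragraph{The plus space}
For $k\geq2$, let $M^+_{k+1/2}$ be the space of modular forms $g=\sum c_g(n)q^n$ of weight $k+\frac12$ for $\Gamma_0(4)$ with $c_g(n)=0$ unless $n$ is admissible. Let $\Splus$ be the subspace of cusp forms. The following facts are due to Kohnen \cite{Ko80}, see also \cite{KZ81}.

A form in $M^+_{k+1/2}$ is a cusp form if and only if $c_g(0)=0$. The space $\Splus$ is spanned by the lattice $\Splus(\Z)$ of forms with integer coefficients. For every prime $p$, including $p=2$, there is a Hecke operator
\begin{equation}\label{eq:hecke}
T(p^2)g=\sum_{n\ \mathrm{admissible}}\Bigl(c_g(p^2n)+\Bigl(\frac{(-1)^kn}{p}\Bigr)p^{k-1}c_g(n)+p^{2k-1}c_g(n/p^2)\Bigr)q^n.
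\end{equation}
Further, $\Splus$ has a basis of forms $g_f=\sum c_f(n)q^n$, indexed by $f\in\Eig_{2k}$, with $T(p^2)g_f=a_f(p)g_f$ for all $p$.

\paragraph{Central values and Poincaré series}
If $D$ is a fundamental discriminant with $(-1)^kD>0$, then by \cite{KZ81}, theorem 1,
\begin{equation}\label{eq:KZ}
\frac{\abs{c_f(\abs{D})}^2}{\langle g_f,g_f\rangle}=\frac{(k-1)!}{\pi^k}\,\abs{D}^{k-1/2}\,\frac{L(f,D,k)}{\langle f,f\rangle}.
\end{equation}
Thus $L(f,D,k)\neq0$ if and only if $c_f(\abs{D})\neq0$.

The series $P_{k,n}$ is the orthogonal projection to $\Splus$ of the $n$-th Poincaré series for $\Gamma_0(4)$. We use only that the functional $g\mapsto\langle g,P_{k,n}\rangle$ on $\Splus$ is a non-zero constant times $g\mapsto c_g(n)$.

\paragraph{Cohen's Eisenstein series}
For $j\geq2$, Cohen \cite{Co75} constructed a form $H_j=\sum H(j,n)q^n$ in $M^+_{j+1/2}$ with $H(j,0)=\zeta(1-2j)$ and
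\begin{equation}\label{eq:cohen}
H(j,n)=L(1-j,\chi_D)\sum_{d\mid m}\mu(d)\chi_D(d)d^{j-1}\sigma_{2j-1}(m/d).
\end{equation}
Here $(-1)^jn=Dm^2$ with $D$ fundamental. For every $p$ we have $T(p^2)H_j=(1+p^{2j-1})H_j$.

\begin{lemma}\label{lem:size}
Let $j\geq2$, and let $n>0$ be admissible for $j$.
\begin{enumerate}
\item We have $H(j,n)=\gamma_j\,n^{j-1/2}Z(j,n)$, where $\gamma_j=(-1)^{\lfloor j/2\rfloor}2(j-1)!\,(2\pi)^{-j}$ and
\[
0<Z(j,n)<4,\qquad Z(j,n)=1+O(2^{-j}).
\]
\item The number $A(j,n)\vcentcolon=j\,(j+1)!\;n\,H(j,n)$ is a non-zero integer, and
\[
\abs{A(j,n)}\leq j^{3j}n^{j+1/2}\leq(jn)^{3j}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The functional equation of $L(s,\chi_D)$ turns \eqref{eq:cohen} into the stated formula, with
\[
Z(j,n)=L(j,\chi_D)\sum_{d\mid m}\mu(d)\chi_D(d)d^{-j}\sigma_{1-2j}(m/d).
\]
The sum is a product of positive Euler factors. Expanding, we find $\abs{Z(j,n)-1}\leq\zeta(j)^2\zeta(2j-1)-1$. This gives the first part.

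In terms of Bernoulli polynomials,
\[
L(1-j,\chi_D)=-\frac{\abs{D}^{j-1}}{j}\sum_{u=1}^{\abs{D}}\chi_D(u)B_j\Bigl(\frac{u}{\abs{D}}\Bigr).
\]
The denominators of the Bernoulli numbers $B_0,\dotsc,B_j$ divide $(j+1)!$, and $D$ divides $n$. Hence $A(j,n)$ is an integer. The other claims follow from the first part and from $j\,(j+1)!\leq j^{2j}$.
\end{proof}

We write $h(\Delta)$ for the class number of the quadratic field of discriminant $\Delta<0$.

\begin{lemma}\label{lem:kummer}
If $\ell-1\nmid2j$, the coefficients of $H_j$ are $\ell$-integral. If $j=\frac12(\ell+1)$, and $D$ is a fundamental discriminant with $(-1)^jD>0$ and $\ell\nmid D$, then
\[
H(j,\abs{D})\equiv h(-\ell\abs{D})\pmod\ell.
\]
\end{lemma}
\begin{proof}
Let $\omega$ be the Teichmüller character modulo $\ell$. Let $\psi$ be a non-trivial even primitive character whose conductor is not divisible by $\ell^2$. By \cite{Wash}, theorem 5.11 and corollary 5.13, the numbers
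\[
L_\ell(1-i,\psi)=\bigl(1-\psi\omega^{-i}(\ell)\,\ell^{i-1}\bigr)L(1-i,\psi\omega^{-i}),\qquad i\geq1,
\]
are $\ell$-integral and mutually congruent modulo $\ell$.

Since $\ell-1\nmid2j$, the character $\psi=\chi_D\omega^j$ is non-trivial for every fundamental $D$ with $(-1)^jD>0$. Taking $i=j$, we see that $L(1-j,\chi_D)$ is $\ell$-integral. The choice $\psi=\omega^{2j}$, $i=2j$ shows the same for $\zeta(1-2j)$.

Now let $j=\frac12(\ell+1)$. Then $\ell-1\nmid2j$, because $\ell\geq5$. If $\ell\nmid D$, then $\chi_D\omega^{j-1}$ is the character of the fundamental discriminant $-\ell\abs{D}<-4$. Comparing $i=j$ with $i=1$ gives
\[
L(1-j,\chi_D)\equiv L(0,\chi_{-\ell\abs{D}})=h(-\ell\abs{D})\pmod\ell.\qedhere
\]
\end{proof}

\section{Modular forms modulo $\ell$}\label{sec:modl}

\paragraph{The filtration}
For even $w$, let $\Mt_w\subset\F_\ell[[q]]$ be the space of reductions of modular forms of weight $w$ for $\SL_2(\Z)$ with integer coefficients. The reductions of cusp forms make up the subspace $\St_w$ of series without constant term. These spaces have the same dimensions as in characteristic zero. The filtration $\fil(h)$ of a non-zero form $h$ is the least $w$ with $h\in\Mt_w$.

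We recall results of Serre and Swinnerton-Dyer from \cite{SwD}, section 3. One has $\Et_{\ell-1}=1$ and $\Et_{\ell+1}=\Et_2$. Write $E_{\ell-1}$ and $E_{\ell+1}$ as polynomials in $E_4$ and $E_6$. Modulo $\ell$, the first polynomial is squarefree and prime to the second, and $\Et_{\ell-1}=1$ generates all relations between $\Et_4$ and $\Et_6$. Moreover, for $h\neq0$ in some $\Mt_w$:
\begin{enumerate}
\item[(F1)] $\Mt_w\subset\Mt_{w+\ell-1}$, and $\Mt_w\cap\Mt_{w'}=0$ unless $w\equiv w'\pmod{\ell-1}$.
\item[(F2)] $\fil(h^\ell)=\ell\fil(h)$ and $\fil(\Et_2h)=\fil(h)+\ell+1$.
\item[(F3)] $\partial\Mt_w\subset\Mt_{w+\ell+1}$, and $\fil(\partial h)=\fil(h)+\ell+1$ if $\ell\nmid\fil(h)$.
\end{enumerate}
Here (F2) follows from the squarefreeness and coprimality just mentioned. From (F2) and (F3) we get
\begin{equation}\label{eq:cycle}
\fil(\partial^t\Et_2)=(t+1)(\ell+1)\qquad\text{for }0\leq t\leq\ell-1.
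\end{equation}

\paragraph{Systems of eigenvalues}
The Hecke operator $T(p)=T_w(p)$ sends $\sum a(n)q^n$ to $\sum\bigl(a(pn)+p^{w-1}a(n/p)\bigr)q^n$. For $p\neq\ell$, its reduction depends only on $w$ modulo $\ell-1$. It therefore acts on
\[
W_w\vcentcolon=\Mt_w/\Mt_{w-\ell+1}.
\]
For $w\geq2$, the operator $T(\ell)$ reduces to $U\colon\sum a(n)q^n\mapsto\sum a(\ell n)q^n$, so $U$ preserves $\Mt_w$.

Let $V$ be a finite-dimensional $\F_\ell$-vector space with commuting operators $T(p)$ for $p\neq\ell$. For an integer $i$, let $m_i(V)$ be the dimension of the common generalized eigenspace with eigenvalues $p^i(1+p)$. This number depends only on $i$ modulo $\ell-1$ and is additive in exact sequences.

We shall bound $m_i(\St_w)$ by means of the quotients $W_w$, a technique due to Serre and Tate and developed by Jochnowitz \cite{Jo82}. The next lemma is known, cf.\ Robert \cite{Ro80}, and we include a short proof.

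\begin{lemma}\label{lem:shift}
For even $v\geq\ell+1$ we have $m_{i+1}(W_{v+\ell+1})=m_i(W_v)$.
\end{lemma}
\begin{proof}
By (F2), multiplication by $\Et_2$ gives an injective map $W_v\to W_{v+\ell+1}$. So the sequence $\dim W_{v+t(\ell+1)}$, $t\geq0$, is non-decreasing. It is also periodic, because for $v\geq\ell-1$ the dimension of $W_v$ depends only on $v$ modulo $12$. Hence it is constant and the map is bijective.

Let $h$ be a modular form of weight $v$ with integer coefficients. Then $\vartheta h=\partial h-\frac{v}{12}E_2h$ is modular of weight $v+2$. Since $T_{v+2}(p)\partial=p\,\partial T_v(p)$ on power series,
\[
T_{v+2}(p)(E_2h)-pE_2\,T_v(p)h=\frac{12}{v}\bigl(p\,\vartheta T_v(p)h-T_{v+2}(p)\vartheta h\bigr).
\]
The right side is modular of weight $v+2$ and the left side has integer coefficients. Its reduction thus lies in $\Mt_{v+2}$, which is zero in $W_{v+\ell+1}$. So our bijection carries $pT(p)$ to $T(p)$.
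\end{proof}

\begin{lemma}\label{lem:low}
If $v\leq2\ell$ and $v\equiv2s+2\pmod{\ell-1}$, then $m_s(\St_v)=0$.
\end{lemma}
\begin{proof}
We may take $0\leq s\leq\ell-2$. Let $h=\sum a(n)q^n\in\St_v$ satisfy $T(p)h=p^s(1+p)h$ for all $p\neq\ell$. We must show that $h=0$.

As $p^{v-1}\equiv p^{2s+1}$, the Hecke recursion gives $a(n)=a(1)\,n^s\sigma_1(n)$ for $\ell\nmid n$. Hence
\[
\partial h=\alpha\,\partial^{s+1}\Et_2,\qquad\alpha=-a(1)/24.
\]
Now $\partial h\in\Mt_{v+\ell+1}$ and $v+\ell+1<3(\ell+1)$. By \eqref{eq:cycle}, either $\alpha=0$ or $s=0$. If $s=0$, both $h$ and $\Et_2$ lie in $\Mt_{2\ell}$.

In either case, $h'=h-\alpha\Et_2$ is a form of weight at most $2\ell$ with $\partial h'=0$, so that $h'=(Uh')^\ell$. By (F2), the form $Uh'$ is zero or has filtration at most $2$. Since $\Mt_2=0$, it is constant. Therefore $h'$ equals its constant term $-\alpha$. If $\alpha\neq0$, we get $1\in\Mt_{2\ell}$, which contradicts (F1) because $\ell-1\nmid2\ell$. So $\alpha=0$ and $h=0$.
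\end{proof}

\paragraph{Multiplicity one}
\begin{prop}\label{prop:mult}
If $w<(\ell+1)^2$ and $w\equiv2i+2\pmod{\ell-1}$, then $m_i(\St_w)\leq1$.
\end{prop}
\begin{proof}
Filter $\St_w$ by the subspaces $\St_v$ with $v\leq w$ and $v\equiv w\pmod{\ell-1}$. Those with $v\leq2\ell$ contribute nothing, by lemma \ref{lem:low}. As $\St_v/\St_{v-\ell+1}$ embeds into $W_v$, we obtain
\[
m_i(\St_w)\leq\sum_{\substack{2\ell<v\leq w\\ v\equiv w\ (\ell-1)}}m_i(W_v).
\]
Write $v=u+t(\ell+1)$ with $\ell+1\leq u\leq2\ell$ and $t\geq1$. By lemma \ref{lem:shift}, $m_i(W_v)=m_{i-t}(W_u)$. Since $u\equiv2(i-t)+2\pmod{\ell-1}$, lemma \ref{lem:low} gives $m_{i-t}(\St_u)=0$.

If $u>\ell+1$, then $u-\ell+1\geq4$, so $\Mt_{u-\ell+1}$ contains a form with constant term $1$. Thus $W_u$ is a quotient of $\St_u$, and $m_i(W_v)=0$.

If $u=\ell+1$, then $W_u=\Mt_u$, and $T(p)$ acts on the line $\Mt_u/\St_u$ by $1+p$. Hence $m_i(W_v)\leq1$. Taking for $p$ a primitive root modulo $\ell$, we see that equality requires $t\equiv i\pmod{\ell-1}$. Finally, $v=(t+1)(\ell+1)<(\ell+1)^2$ forces $1\leq t\leq\ell-1$, so at most one $v$ contributes.
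\end{proof}

\section{The Eisenstein congruence}\label{sec:cong}

\paragraph{Derivatives of Eisenstein series}
\begin{lemma}\label{lem:G}
Let $j\geq2$ with $\ell-1\nmid2j$, and let
\begin{equation}\label{eq:weight}
k=j+a(\ell+1)+b(\ell-1)\qquad\text{with integers }a\geq1,\ b\geq0.
\end{equation}
Then there is a $G\in\Splus$ with $\ell$-integral rational coefficients such that
\[
c_G(n)\equiv n^aH(j,n)\pmod\ell\qquad\text{for all }n.
\]
For $p\neq\ell$ it satisfies $T(p^2)G\equiv p^{2a}(1+p^{2j-1})\,G\pmod\ell$.
\end{lemma}
\begin{proof}
Let $g$ be a form of weight $\kappa$ in the plus space with $\ell$-integral rational coefficients. Since $4E_2(4z)-E_2(z)$ is modular for $\Gamma_0(4)$, the function $\partial g-\frac{\kappa}{3}E_2(4z)g$ is modular of weight $\kappa+2$. Put
\[
\Theta g=E_{\ell-1}(4z)\Bigl(\partial g-\frac{\kappa}{3}E_2(4z)g\Bigr)+\frac{\kappa}{3}E_{\ell+1}(4z)g.
\]
This form lies in the plus space of weight $\kappa+\ell+1$. Its constant term is zero, so it is a cusp form. It is $\ell$-integral, and $\Theta g\equiv\partial g\pmod\ell$. In view of lemma \ref{lem:kummer}, we may take
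\[
G=E_{\ell-1}(4z)^b\,\Theta^aH_j.
\]
As $k\equiv j+2a\pmod{\ell-1}$, formula \eqref{eq:hecke} gives $T(p^2)G\equiv p^{2a}\,\partial^a\,T(p^2)H_j$. This proves the last claim.
\end{proof}

\paragraph{Passage to eigenforms}
Fix an isomorphism $\overline{\Q}_\ell\simeq\C$. For a family $\lambda=(\lambda_p)_{p\neq\ell}$ in $\F_\ell$, let $\Eig_{2k}(\lambda)$ be the set of $f\in\Eig_{2k}$ such that $a_f(p)$ reduces to $\lambda_p$ for all $p\neq\ell$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item Let $G\in\Splus$ have $\ell$-integral rational coefficients, and suppose that $T(p^2)G\equiv\lambda_pG\pmod\ell$ for all $p\neq\ell$. If $c_G(n)\not\equiv0\pmod\ell$, then $c_f(n)\neq0$ for some $f\in\Eig_{2k}(\lambda)$.
\item If $\lambda_p=p^i(1+p)$ for all $p\neq\ell$, then $\#\Eig_{2k}(\lambda)=m_i(\St_{2k})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $G$ lies in $\Lambda=\Splus(\Z)\otimes\Z_\ell$, and $\Lambda/\ell\Lambda$ embeds into $\F_\ell[[q]]$. The operators $T(p^2)$ with $p\neq\ell$ generate a finite commutative $\Z_\ell$-algebra of endomorphisms of $\Lambda$, which is a product of local rings. Let $e$ be the idempotent of the factor on whose residue field each $T(p^2)$ acts by $\lambda_p$.

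Then $eG\equiv G\pmod\ell$, so the $n$-th coefficient of $eG$ is non-zero. On the other hand, $e\Lambda\otimes\overline{\Q}_\ell$ is spanned by the $g_f$ with $f\in\Eig_{2k}(\lambda)$. This proves the first part.

For the second part, decompose $S_{2k}(\Z)\otimes\Z_\ell$ in the same way. The summand belonging to $\lambda$ has rank $\#\Eig_{2k}(\lambda)$, and its reduction is the generalized eigenspace for $\lambda$ in $\St_{2k}$.
\end{proof}

\section{The choice of the prime}\label{sec:prime}

With $j=\frac12(\ell+1)$, a representation \eqref{eq:weight} is guaranteed for small $\ell$ of the right residue modulo $4$, while proposition \ref{prop:mult} applies to $w=2k$ for large $\ell$. Both thresholds lie near $\sqrt{2k}$, and we show that some prime meets both requirements.

\begin{prop}\label{prop:prime}
For every sufficiently large $k$ there is a prime $\ell$ with $\sqrt{2k}<\ell\leq1.01\sqrt{2k}$ such that
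\[
k=\tfrac12(\ell+1)+a(\ell+1)+b(\ell-1)\qquad\text{with integers }a\geq1,\ b\geq0.
\]
\end{prop}
\begin{proof}
Put $\delta=1/100$, $X=\sqrt{2k}$ and $I=(X,(1+\delta)X]$. Let $\dist{\cdot}$ denote the distance to the nearest integer, and set
\[
\varphi(x)=\frac{k-1}{x-1}-\frac12,\qquad\mathcal{A}=\{n\in I\cap\Z\,;\ \dist{\varphi(n)}\leq3\delta\}.
\]
We first bound the number of primes in $\mathcal{A}$. On $I$ we have $\varphi''\asymp X^{-1}$. For integers $1\leq d\leq X^{1/4}$ and $\nu\geq1$, van der Corput's second derivative test (\cite{GK91}, theorem 2.2) gives
\[
\sum_{dm\in I}e^{2\pi i\nu\varphi(dm)}\ll\frac{X}{d}\Bigl(\frac{\nu d^2}{X}\Bigr)^{1/2}+\Bigl(\frac{\nu d^2}{X}\Bigr)^{-1/2}\ll(\nu X)^{1/2}.
\]
The Erd\H{o}s--Tur\'an inequality, with frequencies $\nu\leq X^{1/3}$, then yields
\[
\#\{n\in\mathcal{A}\,;\ d\mid n\}=\frac{6\delta^2X}{d}+r_d,\qquad r_d\ll X^{2/3}.
\]
By Selberg's sieve (\cite{HR74}, chapter 3) with $y=X^{1/8}$, the number of primes in $\mathcal{A}$ is at most
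\[
\frac{6\delta^2X}{\log y}+\sum_{d_1,d_2<y}\abs{r_{[d_1,d_2]}}=0.48\,\frac{\delta X}{\log X}+O(X^{11/12}).
\]
The interval $I$ contains $(\frac12+o(1))\,\delta X/\log X$ primes in each odd class modulo $4$. So for large $k$ there is a prime $\ell\in I$ outside $\mathcal{A}$ for which $j=\frac12(\ell+1)$ has the same parity as $k$.

Choose $a$ with $1\leq a\leq\frac12(\ell-1)$ and $2a\equiv k-j\pmod{\ell-1}$. Then $\ell-1$ divides $k-j-a(\ell+1)$, and it remains to show that this number is non-negative. We have
\[
\frac{2a}{\ell-1}\equiv\frac{k-j}{\ell-1}=\varphi(\ell)\pmod1.
\]
As $\ell\notin\mathcal{A}$, it follows that $2a<(1-3\delta)(\ell-1)$. Hence
\[
2j+2a(\ell+1)<(1-3\delta)(1+\delta)^2\,2k+O(\sqrt{k})<2k
\]
for large $k$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\ell\geq5$ be a prime, and let
\[
k=\tfrac12(\ell+1)+a(\ell+1)+b(\ell-1)
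\]
with integers $a\geq1$ and $b\geq0$. Assume that $2k<(\ell+1)^2$. Then there is an $f\in\Eig_{2k}$ such that $L(f,D,k)\neq0$ for every fundamental discriminant $D$ with
\begin{equation}\label{eq:cond}
(-1)^kD>0,\qquad\ell\nmid D,\qquad\ell\nmid h(-\ell\abs{D}).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
If $\ell\geq7$, the form $f$ of the theorem satisfies $L(f,D,k)\neq0$ for all fundamental $D$ with $0<(-1)^kD\leq\ell/(\log\ell)^2$. Consequently, theorem \ref{thm:main_intro} holds.
\end{corollary}

\begin{proof}[Proof of the corollary]
Such a $D$ is prime to $\ell$. Put $M=\ell\abs{D}\leq\ell^2/(\log\ell)^2$. The class number formula and the elementary bound $L(1,\chi_{-M})\leq\log M+2$ give
\[
1\leq h(-M)\leq\frac{\sqrt{M}\,(\log M+2)}{\pi}\leq\frac{\ell}{\pi}\Bigl(2+\frac{2}{\log\ell}\Bigr)<\ell.
\]
So \eqref{eq:cond} is satisfied.

For large $k$, take $\ell$ from proposition \ref{prop:prime}. Then $2k<\ell^2$ and $\ell/(\log\ell)^2\geq\sqrt{k}/(\log k)^2$, which gives the first statement of theorem \ref{thm:main_intro}. The second statement is the case $a=1$, $b=0$.
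\end{proof}

\begin{proof}[Proof of the theorem]
Since $2k\geq18$, the set $\Eig_{2k}$ is not empty, and we may assume that some $D$ satisfies \eqref{eq:cond}.

Put $j=\frac12(\ell+1)$, so that $j\equiv k\pmod2$, and let $G\in\Splus$ be the form of lemma \ref{lem:G}. Its Hecke eigenvalues modulo $\ell$ are
\[
\lambda_p=p^{2a}(1+p^\ell)=p^{2a}(1+p).
\]
We have $2k\equiv4a+2\pmod{\ell-1}$ and $2k<(\ell+1)^2$. By the second part of lemma \ref{lem:lift} and proposition \ref{prop:mult},
\begin{equation}\label{eq:one}
\#\Eig_{2k}(\lambda)=m_{2a}(\St_{2k})\leq1.
\end{equation}
Let $D$ satisfy \eqref{eq:cond}. By lemma \ref{lem:kummer},
\[
c_G(\abs{D})\equiv\abs{D}^a\,h(-\ell\abs{D})\not\equiv0\pmod\ell.
\]
The first part of lemma \ref{lem:lift} provides an $f\in\Eig_{2k}(\lambda)$ with $c_f(\abs{D})\neq0$, and then $L(f,D,k)\neq0$ by \eqref{eq:KZ}. By \eqref{eq:one}, this $f$ does not depend on $D$.
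\end{proof}

\begin{example}
Take $\ell=5$, $a=1$ and $b=0$, so that $k=9$. The space $S^+_{19/2}$ is spanned by
\[
g=q^3-2q^4-16q^7+36q^8+99q^{11}-\dotsb.
\]
The class numbers of the discriminants $-15$, $-20$, $-35$, $-40$, $-55$ are $2,2,2,2,4$. For $\abs{D}=3,4,7,8,11$, both $c_g(\abs{D})$ and $\abs{D}\,h(-5\abs{D})$ reduce to $1,3,4,1,4$ modulo $5$.
\end{example}

\section{Large discriminants}\label{sec:large}

For a single index we do not need multiplicity one. We can therefore take $j$ small, and compare the size of $H(j,n)$ with the number of available primes. By \eqref{eq:KZ} and the defining property of $P_{k,n}$, the following statement contains theorem \ref{thm:large_intro}.

\begin{theorem}\label{thm:large}
Let $k$ be sufficiently large and let $n>0$ be admissible. Denote by $N_k(n)$ the number of $f\in\Eig_{2k}$ with $c_f(n)\neq0$.
\begin{enumerate}
\item If $n\leq\exp(2\sqrt{k}/5)$, then $N_k(n)\geq1$.
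\item We have $N_k(n)\geq\sqrt{k}/(72\log(kn))-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $j$ and $\ell$ satisfy
\begin{equation}\label{eq:jl}
j\geq2,\qquad j\equiv k\pmod2,\qquad2j<\ell-1,\qquad2j+\ell^2\leq2k.
\end{equation}
Choose $a$ with $1\leq a\leq\frac12(\ell-1)$ and $2a\equiv k-j\pmod{\ell-1}$. Then $k$ has the form \eqref{eq:weight}. The form $G$ of lemma \ref{lem:G} has the eigenvalues
\[
\lambda^{(j)}_p=p^{k-j}+p^{k+j-1}\in\F_\ell.
\]
If $\ell\nmid A(j,n)$, then $n$ and $H(j,n)$ are units modulo $\ell$, and so is $c_G(n)$. Lemma \ref{lem:lift} thus gives
\begin{equation}\label{eq:impl}
\ell\nmid A(j,n)\quad\Longrightarrow\quad c_f(n)\neq0\ \text{ for some }f\in\Eig_{2k}(\lambda^{(j)}).
\end{equation}

\noindent\textit{1)} Let $j\in\{2,3\}$ have the parity of $k$. If $N_k(n)=0$, then by \eqref{eq:impl} every prime $\ell$ with $11\leq\ell\leq\sqrt{2k-6}$ divides $A(j,n)$. By lemma \ref{lem:size}, this is a non-zero integer of size $O(n^{7/2})$. The prime number theorem gives
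\[
\log n\geq\Bigl(\frac{2\sqrt2}{7}-o(1)\Bigr)\sqrt{k}.
\]
Since $2\sqrt2/7>2/5$, the first claim follows.

\noindent\textit{2)} Let $\mathcal{P}$ be the set of primes in $(\frac12\sqrt{k},\sqrt{k}\,]$. For large $k$,
\begin{equation}\label{eq:cheb}
\sum_{\ell\in\mathcal{P}}\log\ell\geq\tfrac13\sqrt{k}.
\end{equation}
Put $J=\lfloor\sqrt{k}/(18\log(kn))\rfloor$. We may assume $J\geq3$, as the claim is trivial otherwise. Let $\mathcal{J}$ be the set of $j\equiv k\pmod2$ with $2\leq j\leq J$, so that $\#\mathcal{J}\geq\frac12(J-2)$. Every pair in $\mathcal{J}\times\mathcal{P}$ satisfies \eqref{eq:jl}. For each $j\in\mathcal{J}$, lemma \ref{lem:size} gives
\[
\sum_{\ell\mid A(j,n)}\log\ell\leq3J\log(kn)\leq\tfrac16\sqrt{k}.
\]
Summing over $j$ and comparing with \eqref{eq:cheb}, we find an $\ell\in\mathcal{P}$ that divides $A(j,n)$ for at most half of the $j\in\mathcal{J}$.

For this $\ell$, the systems $\lambda^{(j)}$ are distinct. Indeed, the primes $p$ cover $\F_\ell^\times$, and the characters of $\F_\ell^\times$ are linearly independent. The exponent $k-j$ is even and $k+j-1$ is odd, so $\lambda^{(j)}$ determines $j$ modulo $\ell-1$. The sets $\Eig_{2k}(\lambda^{(j)})$ are therefore disjoint, and \eqref{eq:impl} yields
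\[
N_k(n)\geq\frac{J-2}{4}\geq\frac{\sqrt{k}}{72\log(kn)}-1.\qedhere
\]
\end{proof}

\section{Linear independence of Poincaré series}\label{sec:indep}

To treat several indices, we replace the integer $A(j,n)$ by a determinant.

\begin{lemma}\label{lem:det}
There is an absolute constant $C$ with the following property. Let $j_0\geq2$, and let $n_1,\dotsc,n_r\leq N$ be distinct positive integers admissible for $j_0$. Put $j_t=j_0+2t$. If $2^{j_0}>Cr(N+1)^{2r}$, then
\[
R\vcentcolon=\det\bigl(n_s^{\,r-1-t}A(j_t,n_s)\bigr)_{0\leq t<r,\ 1\leq s\leq r}
\]
is a non-zero integer.
\end{lemma}
\begin{proof}
By lemma \ref{lem:size}, the entries are integers, and after scaling rows and columns by non-zero factors the matrix becomes $\bigl(n_s^{\,t}Z(j_t,n_s)\bigr)$. Suppose that $(x_s)$ is a non-zero vector in the kernel of the latter. We may assume $\max\abs{x_s}=\abs{x_1}=1$.

Write $Q(y)=\prod_{s>1}(y-n_s)=\sum_t\beta_ty^t$. Then $\sum\abs{\beta_t}\leq(N+1)^{r-1}$, and
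\[
1\leq\abs{x_1Q(n_1)}=\Bigl\lvert\sum_t\beta_t\sum_sx_sn_s^{\,t}\bigl(1-Z(j_t,n_s)\bigr)\Bigr\rvert\ll r(N+1)^{2r}\,2^{-j_0}.
\]
For large $C$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:indep_intro}]
Put $Y=r\log(kN)\leq c\,k^{1/4}$. Choose $j_0\equiv k\pmod2$ minimal subject to the conditions of lemma \ref{lem:det}. Then $j_t\ll Y$ for $0\leq t<r$. By lemma \ref{lem:size}, each entry of the matrix in lemma \ref{lem:det} has absolute value at most $\exp(O(Y\log(kN)))$. Hence
\[
\log\abs{n_1\dotsm n_rR}\ll Y^2\leq c^2\sqrt{k}.
\]
If $c$ is small enough, \eqref{eq:cheb} provides a prime $\ell\in(\frac12\sqrt{k},\sqrt{k}\,]$ that does not divide $n_1\dotsm n_rR$. For large $k$ we have $2j_t<\ell-1$ for all $t<r$.

Choose $a$ with $r\leq a<r+\frac12(\ell-1)$ and $2a\equiv k-j_0\pmod{\ell-1}$. Then $j_0+a(\ell+1)\leq\frac12k+O(k^{3/4})\leq k$. So for $0\leq t<r$ we have $a-t\geq1$, and
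\[
k-j_t-(a-t)(\ell+1)=k-j_0-a(\ell+1)+t(\ell-1)
\]
is a non-negative multiple of $\ell-1$. Lemma \ref{lem:G} gives forms $G_t\in\Splus$ with
\[
c_{G_t}(n_s)\equiv n_s^{\,a-t}H(j_t,n_s)=\frac{n_s^{\,a-r}}{j_t\,(j_t+1)!}\cdot n_s^{\,r-1-t}A(j_t,n_s)\pmod\ell.
\]
Thus $\det(c_{G_t}(n_s))$ is congruent to a unit times $R$, and is non-zero. The functionals $g\mapsto c_g(n_s)$ on $\Splus$ are therefore linearly independent, and so are the series $P_{k,n_s}$.
\end{proof}

\begin{rmk*}
Let $L$ be an even lattice of signature $(2,2k-1)$ whose discriminant group has order $2$. The cusp forms of weight $k+\frac12$ for the dual Weil representation of $L$ can be identified with $\Splus$, cf.\ \cite{EZ85}, section 5. By \cite{Bo99}, theorem 3.1, the principal part of the input of a Borcherds product for $L$ pairs to zero with these cusp forms, and so gives a linear relation among the $P_{k,n}$. Suppose that the input is non-zero and that the Heegner divisors it prescribes have exactly $r$ distinct indices $-n/4$, all with $n\leq N$. For large $k$, theorem \ref{thm:indep_intro} then shows that $r\log(kN)>c\,k^{1/4}$.
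\end{rmk*}

\end{document}
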